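\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\langle D\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2.}}
\DeclareMathOperator{\supp}{supp}

\title[Fractional conductivity problem with one or two measurements]{Fractional conductivity problem with\\ one or two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many exterior measurements are needed to recover the coefficient $\gamma$ of the fractional conductivity equation when it is unknown in all of $\R^n$. For every $n\ge1$ and $0<s<1$, a single explicit H\"older continuous datum, applied and observed in an arbitrary exterior open set $W$, determines $\gamma$ almost everywhere. So do any two nonzero, nonnegative, smooth data with disjoint supports. In both results $\gamma$ may be unbounded and degenerate: it only has to be positive almost everywhere and locally integrable, with $\gamma^{1/2}$ in the tail space $L_s$. For smooth data the number two is optimal. If $W$ is relatively compact in the exterior, then every smooth datum produces the same measurement for two different uniformly elliptic conductivities, whose values in the domain can be prescribed at will.
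\end{abstract}

\tableofcontents

\section{Introduction}

In the Calder\'on problem \cite{Cal80}, the coefficient of $\operatorname{div}(\gamma\nabla u)=0$ is sought from the \emph{Dirichlet-to-Neumann (DN) map}, that is, from infinitely many boundary experiments. For nonlocal equations much less can be enough. Ghosh, Salo and Uhlmann \cite{GSU20} recovered the potential in $((-\Delta)^s+q)u=0$ from partial exterior data, and it was shown in \cite{GRSU20} that one nonzero datum already suffices. Both results rest on the following unique continuation property (UCP). Here $L_s$ consists of the measurable $g$ with $\int_{\R^n}|g|(1+|x|)^{-n-2s}\,dx<\infty$.

\begin{theorem}[{UCP, \cite[Theorem~1.2]{GSU20}, \cite[Theorem~3.1]{UZ26}}]\label{thm:ucp}
Let $0<s<1$, and let $g\in H^r(\R^n)$ for some $r\in\R$, or $g\in L_s$. If $g$ and $(-\Delta)^sg$ vanish as distributions in a nonempty open set, then $g=0$.
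\end{theorem}

Our subject is the \emph{fractional conductivity equation}. Throughout, $n\ge1$, $0<s<1$, $\Omega\subset\R^n$ is bounded and open, and $W$ is a nonempty open subset of $\Omega_e=\R^n\setminus\overline\Omega$. Let $\nu=n+2s$ and let $\kappa(z)=c_{n,s}|z|^{-\nu}$ be the kernel of $(-\Delta)^s$. With $a=\gamma^{1/2}$, the energy form is
\[
B_\gamma(u,v)=\frac12\iint a(x)a(y)(u(x)-u(y))(v(x)-v(y))\,\kappa(x-y)\,dx\,dy .
\]
We call $\gamma$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\gamma\in L^1_{\rm loc}(\R^n),\qquad \gamma>0\ \text{ a.e.},\qquad \gamma^{1/2}\in L_s ,
\end{equation}
and \emph{uniformly elliptic} if $\gamma,\gamma^{-1}\in L^\infty(\R^n)$. Let $H_\gamma(\Omega)$ be the completion of $C_c^\infty(\Omega)$ with respect to $B_\gamma$. For uniformly elliptic $\gamma$ this is the usual space $\widetilde H^s(\Omega)$. Given $f\in C_c^{0,\alpha}(W)$ with $\alpha>s$, there is a unique $u_f$ such that
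\begin{equation}\label{eq:dir}
u_f-f\in H_\gamma(\Omega),\qquad B_\gamma(u_f,\varphi)=0\quad\text{for all }\varphi\in H_\gamma(\Omega);
\end{equation}
see Lemma~\ref{lem:dir}. The \emph{measurement} produced by $f$ is the distribution $\Lambda_\gamma f|_W$ defined by $\langle\Lambda_\gamma f,\varphi\rangle=B_\gamma(u_f,\varphi)$, $\varphi\in C_c^\infty(W)$.

Covi \cite{Cov20} introduced this inverse problem. He proved uniqueness, also from one measurement, when $\gamma=1$ is known in the whole exterior. The \emph{global} problem, in which $\gamma$ is unknown everywhere, was solved under Sobolev assumptions on $\gamma^{1/2}-1$ in \cite{RZ23a,CRZ26,RZ24}. Uhlmann and Zimmermann \cite{UZ26} recently removed these assumptions and proved uniqueness for all uniformly elliptic conductivities. The global problem also has counterexamples for disjoint source and observation sets \cite{RZ23b}, and a numerical reconstruction method under additional regularity \cite{DRR26}.

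All these global uniqueness theorems use $\Lambda_\gamma f|_W$ for every $f\in C_c^\infty(W)$, and they recover $\gamma|_W$ from sequences of data concentrating at points. Covi, Railo and Zimmermann expected that no result with one or finitely many measurements could hold for the global problem \cite[remark in Section~2 of the arXiv version]{CRZ26}.

\subsection{Main contribution}

We settle this question with three results, valid for all $n\ge1$ and $0<s<1$.

\emph{One rough measurement suffices} (Theorem~\ref{thm:one}). Let $s<\alpha<\min(1,2s)$ and $g,\eta\in C_c^\infty(W)$ with $\eta\not\equiv0$. Set
\begin{equation}\label{eq:f}
f(x)=g(x)+\eta(x)\sum_{j\ge1}(j!)^{-\alpha}\cos(j!\,x_1).
\end{equation}
Then for all admissible $\gamma_1,\gamma_2$,
\[
\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W\quad\Longrightarrow\quad\gamma_1=\gamma_2\ \text{ a.e. in }\R^n .
\]
The datum does not depend on the conductivities, and no finite-dimensional prior is imposed, in contrast with the single random experiments of \cite{ASS26}. The proof also gives a global reconstruction procedure (Remark~\ref{rem:rec}). For $L^\infty$ conductivities, such a procedure was left open in \cite{UZ26} even with the whole local DN map.

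\emph{Two smooth measurements suffice} (Theorem~\ref{thm:two}). Any two nonzero, nonnegative $f_1,f_2\in C_c^\infty(W)$ with disjoint supports determine every admissible $\gamma$. This contains the uniqueness theorem of \cite{UZ26}. It replaces infinitely many data by two, and uniform ellipticity by \eqref{eq:adm}.

\emph{One smooth measurement does not suffice} (Theorem~\ref{thm:no}). If $W\Subset\Omega_e$, then for every $f\in C_c^\infty(W)$ there are distinct uniformly elliptic conductivities with the same measurement, and their restrictions to $\Omega$ are arbitrary. For such $W$, the least number of data that determine $\gamma$ is therefore one in the energy space and two in $C_c^\infty(W)$. In particular, the expectation in \cite{CRZ26} is correct for one smooth datum, and false for two smooth data or one rough datum.

We do not treat the counterexample without the assumption $W\Subset\Omega_e$. Nor do we find the exact regularity of $f$ at which one measurement stops being enough, or prove stability estimates.

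\subsection{Idea of the proof}

Suppose that $\gamma_1=\gamma_2$ in a ball $V\subset W$. As in \cite{UZ26}, equality of the measurements then involves only the interaction of $V$ with its complement. It takes the form $fI=J$ in $V$, where $I=-(-\Delta)^s(a_1-a_2)$. The functions $I$ and $J$ are real analytic and our data $f$ are not. Hence $I=0$, and the UCP applies. It remains to find $V$.

For the datum \eqref{eq:f} we read off $\gamma$ by testing the measurement against each frequency in turn. Oscillating data are a classical tool in boundary determination \cite{KV84,Bro01}, and many inputs have been packed into a single one for evolution equations \cite{CY02,HLO12}.

For smooth data we observe that $-\Lambda_\gamma f/a$ is positive and analytic off $\supp f$. (Analyticity of the off-diagonal DN kernel is used for a different problem in \cite{Lin26}.) Two disjointly supported data thus make $\rho=a_2/a_1$ analytic in $W$. A positivity argument in the spirit of Pringsheim's theorem then shows that $\rho=1$ near a boundary point of $\supp f_1$.

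For the counterexample we write $a_{1},a_2=p(1\pm\eps\tau)$ in $W$. Up to small terms, the measurements agree if $(p,\tau)$ solves a bilinear equation. Its linearization in $\tau$ degenerates on the set where the measurement vanishes. We confine this set to a region where $\nabla f\ne0$, and there we solve a transport equation for $p$ instead. The linear theory uses the energy method of Friedrichs \cite{Fri58} and the duality argument behind Runge approximation \cite{GSU20}.

\subsection{Notation}

Functions are real valued unless they are called holomorphic, and $a_j=\gamma_j^{1/2}$. The constants $c,C>0$ may change from line to line. For $g\in L_s$ we put
\[
Kg(x)=\int\kappa(x-y)g(y)\,dy .
\]
In any open set where $g=0$ a.e., $Kg$ is real analytic and equals $-(-\Delta)^sg$. We write $(c)_m=c(c+1)\cdots(c+m-1)$, $\D=(1-\Delta)^{1/2}$ and $H^t=H^t(\R^n)$. The space $H^t(W)$ of restrictions carries the quotient norm. Finally, $\Psi^t$ denotes the pseudodifferential operators with symbols in $S^t_{1,0}(\R^n\times\R^n)$.

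\section{The rough case: one measurement}\label{sec:one}

We first set up the Dirichlet problem and show how local equality of conductivities propagates. We then recover $\gamma$ in $\{\eta\neq0\}$ from the datum \eqref{eq:f} and deduce uniqueness. In this section and the next, all conductivities are admissible.

\subsection{The Dirichlet problem for admissible conductivities}

Let $u,v$ be supported in a compact set $E$ and have moduli of continuity $\omega_u,\omega_v$. By Cauchy--Schwarz, $\int a(x)a(x+h)\,dx$, taken over a fixed bounded set, is bounded uniformly in $|h|<1$. Since $a\in L_s$, we get
\begin{equation}\label{eq:basic}
|B_\gamma(u,v)|\le C\int_0^1\omega_u(t)\omega_v(t)\frac{dt}{t^{1+2s}}+C\|u\|_{L^\infty}\|v\|_{L^\infty},
\end{equation}
with $C=C(\gamma,E)$. The last term bounds the contribution of $|x-y|\ge1$. In particular, compactly supported $C^{0,\alpha}$ functions have finite energy if $\alpha>s$.

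\begin{lemma}[Well-posedness]\label{lem:dir}
For $f\in C_c^{0,\alpha}(W)$, $\alpha>s$, problem \eqref{eq:dir} has a unique solution, and $\min f\le u_f\le\max f$. The function $v_f=u_f-f$ vanishes a.e. outside $\Omega$, and
\begin{equation}\label{eq:DN}
\langle\Lambda_\gamma f,\varphi\rangle=B_\gamma(f,\varphi)-\int a\varphi\,K(av_f)\,dx,\qquad\varphi\in C_c^\infty(W).
\end{equation}
\end{lemma}

\begin{proof}
If $v=0$ outside $\Omega$, then $B_\gamma(v,v)\ge\int_\Omega av^2K(a1_{\Omega_e})\,dx\ge c\int av^2\,dx$. By Fatou's lemma, $H_\gamma(\Omega)$ is thus a Hilbert space of functions, embedded in $L^2(\Omega,a\,dx)$. The Riesz representation theorem gives $u_f$. Formula \eqref{eq:DN} holds because $v_f$ and $\varphi$ have disjoint supports.

Lipschitz functions with compact support in $\Omega$ belong to $H_\gamma(\Omega)$, by mollification and dominated convergence. For $b\ge0$, the map $v\mapsto(v-b)^+$ does not increase the energy and is continuous on $L^2(a\,dx)$. By weak compactness it preserves $H_\gamma(\Omega)$. Take $b=\max f\ge0$ and $\varphi=(v_f-b)^+=(u_f-b)^+$. Then $0=B_\gamma(u_f,\varphi)\ge B_\gamma(\varphi,\varphi)$, so $u_f\le\max f$. The same argument applies to $-f$.
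\end{proof}

\begin{lemma}[From a ball to the whole space]\label{lem:ball}
Let $f$ be as in Lemma~\ref{lem:dir}, with solutions $u_1,u_2$ for $\gamma_1,\gamma_2$. Suppose that $\gamma_1=\gamma_2$ a.e. and $\Lambda_{\gamma_1}f=\Lambda_{\gamma_2}f$ in a ball $V\subset W$. Then
\[
I=K(a_1-a_2),\qquad J=K(a_1u_1-a_2u_2)
\]
are real analytic in $V$, and $fI=J$ there. If $I=0$ in $V$, then $\gamma_1=\gamma_2$ a.e. in $\R^n$.
\end{lemma}

\begin{proof}
Both $a_1-a_2$ and $a_1u_1-a_2u_2$ lie in $L_s$ and vanish in $V$, so $I$ and $J$ are analytic. Let $\varphi\in C_c^\infty(V)$. The integrands of $B_{\gamma_1}(u_1,\varphi)$ and $B_{\gamma_2}(u_2,\varphi)$ agree on $V\times V$ and vanish on $V^c\times V^c$. By symmetry, the difference of the two forms equals $\int_Va_1\varphi\,(fI-J)\,dx$. As $a_1>0$ a.e., we get $fI=J$. The last assertion is Theorem~\ref{thm:ucp} for $a_1-a_2$.
\end{proof}

\subsection{Exterior determination from a lacunary datum}

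Put $\lambda_j=j!$ and $e_j(x)=\cos(\lambda_jx_1)$. Since $\sum_j\lambda_j^{-\alpha}\min(1,\lambda_jt)\le Ct^\alpha$, the function \eqref{eq:f} belongs to $C_c^{0,\alpha}(W)$.

\begin{lemma}[Exterior determination]\label{lem:ext}
Let $f$ be given by \eqref{eq:f}. For all $\psi\in C_c^\infty(W)$,
\[
\lim_{l\to\infty}\lambda_l^{\alpha-2s}\langle\Lambda_\gamma f,\psi e_l\rangle=\frac12\int\gamma\eta\psi\,dx .
\]
\end{lemma}

\begin{proof}
The last term of \eqref{eq:DN} is bounded in $l$, and $\alpha<2s$. So we only need to consider $B_\gamma(f,\psi e_l)$. The functions $\eta e_j$ and $\psi e_j$ have modulus of continuity $C\min(1,\lambda_jt)$. By \eqref{eq:basic} their energies are at most $C\lambda_j^{2s}$, so the series \eqref{eq:f} converges in energy.

Fix $\beta\in(\alpha,\min(1,2s))$. Using $\min(1,\lambda_jt)\le(\lambda_jt)^\beta$ in \eqref{eq:basic} for $j<l$, and Cauchy--Schwarz for $j>l$, we obtain
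\[
|B_\gamma(\eta e_j,\psi e_l)|\le\begin{cases}C\lambda_j^\beta\lambda_l^{2s-\beta},&j<l,\\ C\lambda_j^s\lambda_l^s,&j>l.\end{cases}
\]
Likewise $|B_\gamma(g,\psi e_l)|\le C\lambda_l^{2s-\beta}$. After multiplication by $\lambda_l^{\alpha-2s}$, all terms except $j=l$ together contribute at most
\[
C\sum_{j<l}(\lambda_j/\lambda_l)^{\beta-\alpha}+C\sum_{j>l}(\lambda_l/\lambda_j)^{\alpha-s}\longrightarrow0 .
\]

In the term $j=l$ we substitute $y=x+h/\lambda_l$. This gives
\[
\lambda_l^{-2s}B_\gamma(\eta e_l,\psi e_l)=\frac12\int_{|h|<\lambda_l}A_l(h)\kappa(h)\,dh+O(\lambda_l^{-2s}),
\]
where
\[
A_l(h)=\int a(x)a(y)\bigl((\eta e_l)(x)-(\eta e_l)(y)\bigr)\bigl((\psi e_l)(x)-(\psi e_l)(y)\bigr)\,dx .
\]
We have $|A_l(h)|\le C\min(1,|h|^2)$ for $|h|<\lambda_l$. For fixed $h$, continuity of translations in $L^2_{\rm loc}$ and the Riemann--Lebesgue lemma give
\[
A_l(h)=\int\gamma\eta\psi\,\bigl(\cos(\lambda_lx_1)-\cos(\lambda_lx_1+h_1)\bigr)^2dx+o(1)\longrightarrow(1-\cos h_1)\int\gamma\eta\psi\,dx .
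\]
Since $\int(1-\cos h_1)\kappa(h)\,dh=1$, dominated convergence finishes the proof.
\end{proof}

\subsection{Uniqueness from one measurement}

\begin{theorem}[Uniqueness from one measurement]\label{thm:one}
Let $s<\alpha<\min(1,2s)$, let $f$ be given by \eqref{eq:f}, and let $V\subset\{\eta\ne0\}$ be a ball. If $\gamma_1,\gamma_2$ are admissible and $\Lambda_{\gamma_1}f|_V=\Lambda_{\gamma_2}f|_V$, then $\gamma_1=\gamma_2$ a.e. in $\R^n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ext} gives $\gamma_1=\gamma_2$ a.e. in $V$, so $fI=J$ in $V$ by Lemma~\ref{lem:ball}. For any $I,J\in C^\infty(V)$ and $\psi\in C_c^\infty(V)$ we have
\begin{equation}\label{eq:sep}
\lim_{l\to\infty}\lambda_l^\alpha\int(fI-J)\psi e_l\,dx=\frac12\int\eta I\psi\,dx .
\end{equation}
Indeed, $|\lambda_j-\lambda_l|\ge\lambda_l/2$ for $j\neq l$. One integration by parts therefore shows that $\int(gI-J)\psi e_l$ and $\int\eta I\psi e_je_l$ are $O(\lambda_l^{-1})$, uniformly in $j\ne l$, while $\int\eta I\psi e_l^2\to\frac12\int\eta I\psi$. Hence $I=0$ in $V$, and Lemma~\ref{lem:ball} concludes the proof.
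\end{proof}

\begin{remark}[Reconstruction]\label{rem:rec}
Let $V$ be centered at $0$. Lemma~\ref{lem:ext} recovers $a|_V$. Subtract from $\Lambda_\gamma f|_V$ the now known contribution of $V\times V$, and divide by $a$. The result is $fI-J$ with $I=K(a1_{V^c})$ and $J=K(au_f1_{V^c})$, so \eqref{eq:sep} recovers $I$. If $Y$ is a homogeneous harmonic polynomial of degree $l$ and $y^*=y/|y|^2$, then
\[
Y(\partial)\Delta^mI(0)=C_{l,m}\int_{V^c}Y(y^*)|y^*|^{2m}\,\frac{a(y)\,dy}{|y|^{\nu}},
\]
with explicit constants $C_{l,m}>0$. The products $Y(z)|z|^{2m}$ span all polynomials, and $y^*$ stays in a compact set. Polynomial approximation thus recovers $a|_{V^c}$. This last step is the Kelvin transform argument that goes back to Riesz \cite{Rie38}.
\end{remark}

\section{The smooth case: two measurements}\label{sec:two}

With smooth data, $\gamma|_W$ can no longer be read off at high frequencies, and we use failure of analytic continuation in its place. Section~\ref{sec:lap} contains an asymptotic formula for high powers of the Laplacian. Section~\ref{sec:rig} turns it into a rigidity lemma, from which uniqueness follows in Section~\ref{sec:uni}.

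\subsection{High powers of the Laplacian}\label{sec:lap}

If $Y_l$ is a homogeneous harmonic polynomial of degree $l$, then $\Delta(|z|^tY_l)=t(t+n-2+2l)|z|^{t-2}Y_l$. Iterating, we obtain
\begin{equation}\label{eq:lap}
\Delta^m\bigl(|z|^{2j-\nu}Y_l\bigr)=4^m(\tfrac\nu2-j)_m(s+1-j-l)_m\,|z|^{2j-\nu-2m}Y_l .
\end{equation}
In particular $\Delta^m|z|^{-\nu}=c_m|z|^{-\nu-2m}$, where $c_m=4^m(\frac\nu2)_m(s+1)_m\ge(2m)!$.

\begin{lemma}[Analytic amplitudes]\label{lem:amp}
Let $N\ge1$ and $R>0$. Let $\Phi$ be holomorphic and bounded by $M$ in $\{z\in\mathbb C^n:|z|<8R\}$. For $m\ge1$ and real $z$ with $0<|z|\le2R$,
\[
\left|\frac{\Delta^m(\Phi(z)|z|^{-\nu})}{c_m|z|^{-\nu-2m}}-\Phi(0)\right|\le C\sum_{1\le L<N}m^{-L}|\nabla^L\Phi(0)|+CMm^{-N},
\]
where $C=C(n,s,N,R)$.
\end{lemma}

\begin{proof}
We first show that, for fixed $b>0$ and all integers $j\ge0$,
\begin{equation}\label{eq:poch}
|(b-j)_m|\le C3^jm^{-\min(j,N)}(b)_m .
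\end{equation}
Let $i=\min(j,N)$. The number $(b-j)_m/m!$ is the $m$-th Taylor coefficient of $(1-t)^{j-i}(1-t)^{i-b}$. The first factor is a polynomial of degree at most $j$ whose coefficients have absolute sum at most $2^j$. The $q$-th coefficient of the second factor is $O((1+q)^{b-i-1})$. Only indices $q\le m$ with $1+m\le(1+q)(1+j)$ occur, so
\[
|(b-j)_m|/m!\le C2^j(1+j)^{N+1}m^{b-i-1}.
\]
Since $(b)_m/m!\ge cm^{b-1}$, this proves \eqref{eq:poch}.

Let $P_L$ be the homogeneous part of degree $L$ of the Taylor series of $\Phi$, and let $\|P_L\|$ be its maximum on the real unit sphere. Write $P_L=\sum_{2j+l=L}|z|^{2j}Y_l$. Orthogonality of spherical harmonics gives $\|Y_l\|\le C(1+L)^n\|P_L\|$. We have $\min(j,N)+\min(j+l,N)\ge\min(L,N)$, so \eqref{eq:lap} and \eqref{eq:poch} yield
\[
\frac{|\Delta^m(P_L|z|^{-\nu})|}{c_m|z|^{-\nu-2m}}\le C(1+L)^{n+1}3^L|z|^L\|P_L\|\,m^{-\min(L,N)} .
\]
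Now sum over $L\ge1$. Use $\|P_L\|\le C|\nabla^L\Phi(0)|$ for $L<N$, and Cauchy's estimate $\|P_L\|\le M(8R)^{-L}$ for $L\ge N$.
\end{proof}

\subsection{Rigidity at the boundary of the support}\label{sec:rig}

\begin{lemma}[Rigidity]\label{lem:rig}
Let $0\le f\in C_c^\infty(W)$ be nonzero and let $S=\supp f$. Let $a\in L^1_{\rm loc}(W)$ be positive a.e., and let $\rho>0$ be real analytic in $W$. Suppose that
\[
x\longmapsto\int(1-\rho(x)\rho(y))\,|x-y|^{-\nu}a(y)f(y)\,dy,\qquad x\in W\setminus S,
\]
is the restriction of a real analytic function on $W$. Then $\rho=1$ in a ball centered at a point of $\partial S$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Theta=1-\rho^2$ has finite order of vanishing at every point of $\partial S$. Let $N\ge0$ be the least such order, attained at $y_0\in\partial S$. We reach a contradiction in four steps.

\step{1}{Local geometry}
Fix $R>0$ so small that $\rho$ extends to a bounded holomorphic function on the complex ball of radius $9R$ about $y_0$. If $N=0$, we also arrange that $\pm\Theta\ge c$ in $B_R(y_0)$ for one choice of sign.

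If $N\ge1$, all derivatives of $\Theta$ of order less than $N$ vanish on $\partial S$. Choose a multi-index with $|\beta|=N-1$ and $\nabla\partial^\beta\Theta(y_0)\ne0$. Near $y_0$, the set $\partial S$ lies in the smooth hypersurface $\Sigma=\{\partial^\beta\Theta=0\}$. Each of the two local sides of $\Sigma$ is therefore contained in $S$ or disjoint from it. Since $S$ is the closure of an open set and $y_0\in\partial S$, exactly one side is contained in $S$. So locally $\partial S=\Sigma$ and $S=\{d\ge0\}$, where $d$ is a signed distance to $\Sigma$. By Taylor's formula, $\Theta/d^N$ is smooth, and it is nonzero at $y_0$. Also $\rho-1=-\Theta/(1+\rho)$. After decreasing $R$, we may assume that this description holds in $B_{3R}(y_0)$, that $d$ is smooth there, and that
\begin{equation}\label{eq:geo}
\pm\Theta\ge cd^N,\qquad|\nabla^L\rho|\le Cd^{N-L}\quad(1\le L\le N)\qquad\text{in }S\cap B_R(y_0).
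\end{equation}

\step{2}{Consequence of analyticity}
Let $d\mu=af1_{B_R(y_0)}\,dy$. Every neighborhood of $y_0$ has positive $\mu$-measure. The part of the integral in the statement over $B_R(y_0)^c$ is analytic near $y_0$. Hence the part over $B_R(y_0)$ extends analytically to a neighborhood of $y_0$ as well. By Cauchy's estimates there is $r_0\in(0,R)$ such that $\Delta^m$ of this part is at most $C(2m)!\,r_0^{-2m}$ in absolute value in $B_{r_0}(y_0)$. Apply Lemma~\ref{lem:amp} to $\Phi(z)=1-\rho(y+z)\rho(y)$ and use $c_m\ge(2m)!$. We get
\begin{equation}\label{eq:mom}
\left|\int\Theta_m(x,y)|x-y|^{-\nu-2m}\,d\mu(y)\right|\le Cr_0^{-2m},\qquad x\in B_{r_0}(y_0)\setminus S,
\end{equation}
where
\[
|\Theta_m(x,y)-\Theta(y)|\le C\sum_{1\le L<N}m^{-L}|\nabla^L\rho(y)|+Cm^{-\max(N,1)} .
\]
If $N=0$, then $\pm\Theta_m\ge c/2$ for large $m$. For $x\notin S$ with $|x-y_0|<r_0/4$, the left side of \eqref{eq:mom} is then at least $c(r_0/2)^{-2m}$, which is impossible. So $N\ge1$, and \eqref{eq:geo} and Young's inequality give
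\begin{equation}\label{eq:low}
\pm\Theta_m(x,y)\ge cd(y)^N-Cm^{-N},\qquad y\in S\cap B_R(y_0).
\end{equation}

\step{3}{Concentration near $\Sigma$}
Let $0<r\le\min(1,r_0/2)$. For $\sigma\in\Sigma\cap B_r(y_0)$ put $x_\sigma=\sigma-r\nabla d(\sigma)$. Since $d(y)=(y-\sigma)\cdot\nabla d(\sigma)+O(|y-\sigma|^2)$, we have
\[
|y-x_\sigma|^2-r^2=2rd(y)+(1+O(r))|y-\sigma|^2,\qquad y\in B_R(y_0).
\]
Fix $r$ small. Then $x_\sigma\in B_{r_0}(y_0)\setminus S$, and the weights $w_{m,\sigma}(y)=(r/|y-x_\sigma|)^{\nu+2m}$ satisfy
\begin{equation}\label{eq:w}
e^{-Cm(d(y)+|y-\sigma|^2)}\le w_{m,\sigma}(y)\le e^{-cm(d(y)+|y-\sigma|^2)},\qquad y\in S\cap B_R(y_0).
\end{equation}
Set $M(m,\sigma)=\int w_{m,\sigma}\,d\mu$. By \eqref{eq:mom} and \eqref{eq:low},
\[
\int d^Nw_{m,\sigma}\,d\mu\le Cm^{-N}M(m,\sigma)+C4^{-m}.
\]
Chebyshev's inequality gives a constant $A$, independent of $m\geq 1$ and $\sigma$, with
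\begin{equation}\label{eq:conc}
M(m,\sigma)\le2\int_{\{d\le A/m\}}w_{m,\sigma}\,d\mu+C2^{-m}.
\end{equation}

\step{4}{Iteration}
Let $\theta>0$ satisfy $|\sigma-y_0|+2\theta<r$. We claim that
\begin{equation}\label{eq:it}
M(m,\sigma)\le C_0\sup_{\sigma'\in\Sigma,\ |\sigma'-\sigma|\le2\theta}M(2m,\sigma')+C_0e^{-cm\theta^2},
\end{equation}
with $C_0$ and $c$ independent of $m,\sigma,\theta$. By \eqref{eq:w}, the points with $|y-\sigma|>\theta$ contribute at most $Ce^{-cm\theta^2}$ to \eqref{eq:conc}. Let $\{\sigma_i\}$ be a maximal $m^{-1/2}$-separated subset of $\Sigma\cap\overline{B_{2\theta}(\sigma)}$. If $|y-\sigma|\le\theta$ and $0\le d(y)\le A/m$, the point of $\Sigma$ nearest to $y$ lies in $\overline{B_{2\theta}(\sigma)}$. Hence $|y-\sigma_i|\le(A+1)m^{-1/2}$ for some $i$. For this $i$, \eqref{eq:w} gives
\[
w_{m,\sigma}(y)\le Ce^{-cm|\sigma_i-\sigma|^2}w_{2m,\sigma_i}(y).
\]
By separation, $\sum_ie^{-cm|\sigma_i-\sigma|^2}\le C$, and \eqref{eq:it} follows.

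Starting at $y_0$, apply \eqref{eq:it} successively with $2^im$ and $\theta_i=2^{-i/4}\theta_0$, where $2\sum_{i\ge0}\theta_i<r$. After $l$ steps,
\[
M(m,y_0)\le C_0^l\sup_{\sigma\in\Sigma\cap B_r(y_0)}M(2^lm,\sigma)+\sum_{i\ge0}C_0^{i+1}e^{-c\theta_0^22^{i/2}m}.
\]
The smooth function $f$ vanishes to infinite order on $\partial S$, so $f\le C_qd^q$ in $S\cap B_R(y_0)$ for every $q$. By \eqref{eq:w}, $M(m,\sigma)\le C_q'm^{-q}$ uniformly in $\sigma$. Choose $2^q>C_0$ and let $l\to\infty$. We obtain $M(m,y_0)\le Ce^{-cm}$ for all $m$. On the other hand, \eqref{eq:w} gives $M(m,y_0)\ge e^{-Cm\eps}\mu(B_\eps(y_0))$ for every small $\eps>0$. This is a contradiction.
\end{proof}

\subsection{Uniqueness from two measurements}\label{sec:uni}

\begin{theorem}[Uniqueness from two smooth measurements]\label{thm:two}
Let $f_1,f_2\in C_c^\infty(W)$ be nonzero and nonnegative, with disjoint supports. If $\gamma_1,\gamma_2$ are admissible and $\Lambda_{\gamma_1}f_i|_W=\Lambda_{\gamma_2}f_i|_W$ for $i=1,2$, then $\gamma_1=\gamma_2$ a.e. in $\R^n$.
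\end{theorem}

\begin{proof}
Let $f\in\{f_1,f_2\}$ and $S=\supp f$, and let $u_j=f+v_j$ be the solution for $\gamma_j$. By \eqref{eq:DN}, $\Lambda_{\gamma_j}f=-a_jK(a_ju_j)$ in $W\setminus S$. Since $u_j\geq0$ and $u_j\not\equiv0$, the analytic function $K(a_ju_j)$ is positive there. Thus
\begin{equation}\label{eq:rho}
\rho:=\frac{a_2}{a_1}=\frac{K(a_1u_1)}{K(a_2u_2)}\qquad\text{a.e. in }W\setminus S .
\end{equation}
The sets $W\setminus\supp f_1$ and $W\setminus\supp f_2$ cover $W$. Hence $\rho$ has a positive, real analytic representative in $W$.

Now take $f=f_1$ and rewrite \eqref{eq:rho} as
\[
K(a_1f)-\rho K(\rho a_1f)=\rho K(a_2v_2)-K(a_1v_1)\qquad\text{in }W\setminus S .
\]
The right side is analytic in all of $W$. By Lemma~\ref{lem:rig}, $a_1=a_2$ a.e. in a ball $V\subset W$ centered on $\partial S$. Lemma~\ref{lem:ball} gives $fI=J$ in $V$. The open sets $V\setminus S$ and $V\cap\{f>0\}$ are nonempty. The first forces $J=0$ in $V$, and the second then forces $I=0$ in $V$. Hence $\gamma_1=\gamma_2$ a.e. by Lemma~\ref{lem:ball}.
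\end{proof}

\section{Sharpness: one smooth measurement}\label{sec:no}

We study a bilinear model equation in Section~\ref{sec:model} and prove that its linearization is surjective in Section~\ref{sec:lin}. The counterexample is constructed in Section~\ref{sec:cex}.

Throughout this section, $W\Subset\Omega_e$ and $f\in C_c^\infty(W)$ satisfies $\max f>0$. Fix an open set $U$ with $W\Subset U\Subset\Omega_e$ and a ball $O\Subset\Omega_e\setminus\overline U$. Choose $\zeta,p_*\in C_c^\infty(\Omega_e)$ with values in $[0,1]$, such that $\zeta=1$ near $\overline U\cup\overline O$ and $p_*=1$ on $\supp\zeta$. Fix also $k>n/2+4$.

\subsection{The model equation}\label{sec:model}

Consider the commutator
\begin{equation}\label{eq:T}
Ta=(-\Delta)^s(fa)-f(-\Delta)^sa=\operatorname{p.v.}\int a(y)(f(x)-f(y))\kappa(x-y)\,dy .
\end{equation}
If $\gamma=a^2$ is uniformly elliptic and $C^2$ near $\overline W$, then \eqref{eq:DN} reads
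\begin{equation}\label{eq:DNT}
\Lambda_\gamma f=a\,\bigl(Ta-K(av_f)\bigr)\qquad\text{in }W .
\end{equation}
Let $\chi_0\in C_c^\infty(\R^n)$ equal $1$ near $\supp p_*$. From now on $T$ stands for $\chi_0T\chi_0$. This does not change \eqref{eq:T} near $\overline U$ for functions supported in $\supp p_*$. The symbol calculus gives
\begin{equation}\label{eq:sym}
T\in\Psi^{2s-1},\qquad T^*=-T,\qquad T+2s\,(\nabla f\cdot\nabla)\D^{2s-2}\in\Psi^{2s-2}.
\end{equation}
Our model equation is $Q(p,\tau)+fKb=0$ in $W$, where $b$ is supported in $\overline O$ and
\[
Q(p,\tau)=\tau Tp+T(p\tau).
\]
We work in the Hilbert spaces $\mathcal X^t=\{v\in H^t:Tv\in H^k\}$ with their graph norms. For $t\ge k+2s-2$ they are stable under multiplication by $\chi\in C_c^\infty$, because $[T,\chi]\in\Psi^{2s-2}$.

\begin{lemma}[Product estimate]\label{lem:prod}
The bilinear map $Q\colon\mathcal X^{k+2s-2}\times\mathcal X^k\to H^k$ is bounded.
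\end{lemma}

\begin{proof}
The term $\tau Tp$ is controlled because $H^k$ is an algebra. For the other term we use the decomposition $p\tau=\Pi_p\tau+\Pi_\tau p+R(p,\tau)$ into paraproducts and a remainder, and the following facts from Bony's calculus \cite{Bon81}. If $u$ has bounded derivatives up to order two, then $\Pi_u$ is bounded on each $H^t$, $R(u,\cdot)$ maps $H^k$ to $H^{k+1}$, and $[T,\Pi_u]$ maps $H^{k+2s-2}$ to $H^k$. All these norms are at most $C\|u\|_{C^2}$. Sobolev embedding lets us take $u=p$ and $u=\tau$. Thus every term in
\[
T(p\tau)=\Pi_pT\tau+\Pi_\tau Tp+[T,\Pi_p]\tau+[T,\Pi_\tau]p+TR(p,\tau)
\]
is bounded in $H^k$ by $C\|p\|_{\mathcal X^{k+2s-2}}\|\tau\|_{\mathcal X^k}$.
\end{proof}

\begin{lemma}[Antisymmetric operators]\label{lem:fr}
Let $A\in\Psi^t$, $t\le1$, be real with $A^*=-A$. Let $q$ be smooth and bounded with all derivatives, with $|q|\ge c_0>0$. For each $h\in L^2$, the equation $(A+q)z=h$ has a unique solution $z\in L^2$, and $\|z\|_{L^2}\le c_0^{-1}\|h\|_{L^2}$. If $t<1$, the map $h\mapsto z$ is bounded on $H^\ell$ for every $\ell\ge0$.
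\end{lemma}

\begin{proof}
By Friedrichs' mollifier lemma, $(Az,z)=0$ whenever $z,Az\in L^2$. Since $q$ has constant sign, $c_0\|z\|_{L^2}\le\|(\pm A+q)z\|_{L^2}$ for such $z$. So $A+q$ is injective with closed range. The orthogonal complement of the range lies in the kernel of $-A+q$, which is trivial.

Now let $t<1$, $\theta=\min(1,1-t)$ and $E_\eps=\D^\ell\langle\eps D\rangle^{-\ell}$ for $0<\eps<1$. The commutators $[A+q,E_\eps]$ are bounded in $\Psi^{\ell-\theta}$. Hence $\|E_\eps z\|_{L^2}\le C(\|h\|_{H^\ell}+\|z\|_{H^{\ell-\theta}})$. Let $\eps\to0$ and argue by induction in steps of size $\theta$.
\end{proof}

\begin{lemma}[Background solution]\label{lem:base}
There are $p_0\in C_c^\infty(\Omega_e)$, $\tau_0,\beta_0\in C_c^\infty(U)$ and a compact set $\Gamma\subset W$ with nonempty interior such that:
\begin{enumerate}
\item[(i)] $p_0\ge p_*$, $\supp p_0=\supp p_*$, and $G:=Tp_0\ne0$ on $\overline U\setminus\Gamma$;
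\item[(ii)] $\nabla f\ne0$ and $\tau_0=1$ in a neighborhood of $\Gamma$;
\item[(iii)] $Q(p_0,\tau_0)+f\beta_0=0$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical values of $f$ form a compact set, of measure zero by Sard's theorem. Choose an interval $[t_0-t_1,t_0+t_1]\subset(0,\max f)$, $t_1>0$, of regular values, and let $\Gamma=\{|f-t_0|\le t_1\}$. Take a nonzero $\psi\ge0$ in $C_c^\infty(\{|f-t_0|<t_1\})$. By \eqref{eq:T}, $T\psi$ is nonzero and has the sign of $f-t_0$ on the compact set $\overline U\cap\{|f-t_0|\ge t_1\}$. The same holds for $G=Tp_0$ if $p_0=p_*+M\psi$ with $M$ large. This gives (i), and also $G<0$ on $Z=\overline W\cap\{f=0\}$.

Let $\chi_*\in C_c^\infty(W)$ equal $1$ near $\Gamma$. Let $\chi\in C_c^\infty(U\cap\{G<0\}\setminus\Gamma)$ equal $1$ near $Z$. Choose $q<0$ as in Lemma~\ref{lem:fr} with $q=G/p_0$ on $\supp\chi$. That lemma gives a smooth $z$ with $(\chi T\chi+q)z=-Q(p_0,\chi_*)$. Put $\tau_0=\chi_*+\chi z/p_0$, so that (ii) holds. Where $\chi=1$,
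\[
Q(p_0,\tau_0)=Q(p_0,\chi_*)+qz+\chi T(\chi z)=0 .
\]
Therefore $-Q(p_0,\tau_0)/f$, taken to be zero near $Z$, is smooth near $\overline W$. Multiplying it by a cutoff gives $\beta_0$.
\end{proof}

\subsection{Surjectivity of the linearization}\label{sec:lin}

Let $\mathcal H$ be the Hilbert space of triples $(p,\tau,b)\in\mathcal X^{k+2s-2}\times\mathcal X^k\times H^k$ such that $p,\tau$ are supported in $\overline U$ and $b$ is supported in $\overline O$.

\begin{lemma}[Surjectivity]\label{lem:onto}
The bounded operator
\[
\mathcal L\colon\mathcal H\to H^k(W),\qquad\mathcal L(p,\tau,b)=\bigl(Q(p,\tau_0)+Q(p_0,\tau)+fKb\bigr)\big|_W,
\]
is onto. Moreover, $\{Kb|_W:b\in C_c^\infty(O)\}$ is dense in $H^k(W)$.
\end{lemma}

\begin{proof}
Let $h\in H^k$. All functions constructed in Steps 1 and 2 depend linearly and boundedly on $h$, in the spaces indicated.

\step{1}{Solving near $\Gamma$}
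Choose $\chi_1,\chi_2\in C_c^\infty(W)$ with values in $[0,1]$, such that $\chi_1=1$ near $\Gamma$, $\chi_2=1$ near $\supp\chi_1$, and both $\tau_0=1$ and $\nabla f\ne0$ on $\supp\chi_2$. By \eqref{eq:sym},
\[
P:=\D^kT\D^{2-2s-k}=A+R_0,\qquad A=-2s\nabla f\cdot\nabla-s\Delta f=-A^*,
\]
with $R_0\in\Psi^0$. For $\lambda>0$ it follows that
\[
e^{\lambda f}Pe^{-\lambda f}=A+2s\lambda|\nabla f|^2+R_0+R_\lambda,\qquad R_\lambda\in\Psi^{-1}.
\]
The function $q=\lambda(2s|\nabla f|^2+1-\chi_2)$ is at least $c\lambda$. Fix $\lambda$ large. By Lemma~\ref{lem:fr} and a Neumann series, there is $z\in L^2$ with $(A+q+R_0)z=e^{\lambda f}\D^kh$. Then $v=\D^{2-2s-k}e^{-\lambda f}z\in H^{k+2s-2}$ satisfies
\[
Tv=h+\D^{-k}e^{-\lambda f}\bigl(R_\lambda z-\lambda(1-\chi_2)z\bigr).
\]
Hence $v\in\mathcal X^{k+2s-2}$. By pseudolocality, $\chi_1(Tv-h)\in H^{k+1}$. Set $p=\chi_2v/2$. Then
\[
\chi_1Q(p,\tau_0)=2\chi_1Tp=\chi_1Tv-\chi_1T((1-\chi_2)v).
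\]
So $h'=h-Q(p,\tau_0)\in H^k$ satisfies $\chi_1h'\in H^{k+1}$.

\step{2}{Solving away from $\Gamma$}
By Lemma~\ref{lem:base}(i) there are $\chi_\pm\in C_c^\infty(U\cap\{\pm G>0\})$ with $\chi_++\chi_-=1$ on $\overline W\cap\supp(1-\chi_1)$. Choose $q_\pm$ as in Lemma~\ref{lem:fr}, equal to $G/p_0$ on $\supp\chi_\pm$. Solve $(T+q_\pm)z_\pm=(1-\chi_1)h'$. Then $z_\pm\in\mathcal X^k$. For $\tau=(\chi_+z_++\chi_-z_-)/p_0$ we get
\[
Q(p_0,\tau)=(1-\chi_1)h'+[T,\chi_+]z_++[T,\chi_-]z_-\qquad\text{in }W .
\]
The commutator terms lie in $H^{k+2-2s}$. Thus $h\mapsto\mathcal L(p,\tau,0)-h|_W$ is compact from $H^k$ to $H^k(W)$. Composing with a bounded extension operator $H^k(W)\to H^k$, we see that $\mathcal L$ has a right inverse modulo compact operators. Its range is therefore closed.

\step{3}{Density}
A functional on $H^k(W)$ is given by some $\phi\in H^{-k}$ supported in $\overline W$. If $\phi$ annihilates $Kb$ for all $b\in C_c^\infty(O)$, then $\phi=(-\Delta)^s\phi=0$ in $O$, and $\phi=0$ by Theorem~\ref{thm:ucp}. This proves the second assertion.

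If $\phi$ annihilates the range of $\mathcal L$, the same argument gives $f\phi=0$. For $\tau\in C_c^\infty(\{f\ne0\})$, formula \eqref{eq:T} then yields
\[
0=\langle\phi,Q(p_0,\tau)\rangle=\langle\phi,(-\Delta)^s(fp_0\tau)\rangle .
\]
So $\phi$ and $(-\Delta)^s\phi$ both vanish in $\{f\ne0\}$, and $\phi=0$. The range is closed and dense, hence $\mathcal L$ is onto.
\end{proof}

\subsection{Construction of the counterexample}\label{sec:cex}

\begin{theorem}[Nonuniqueness for every smooth datum]\label{thm:no}
Let $W\Subset\Omega_e$ and $f\in C_c^\infty(W)$, and let $\gamma_1^0,\gamma_2^0$ be uniformly elliptic. There are uniformly elliptic $\gamma_1,\gamma_2$, differing on a set of positive measure, such that $\gamma_j=\gamma_j^0$ outside a compact subset of $\Omega_e$ and
\[
\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W .
\]
If $\gamma_1^0,\gamma_2^0\in C^\ell(\R^n)$ for some finite $\ell$, then $\gamma_1,\gamma_2$ can be chosen in $C^\ell(\R^n)$.
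\end{theorem}

\begin{proof}
The case $f=0$ is trivial. Replacing $f$ by $-f$ if necessary, we assume $\max f>0$. For the last assertion we take $k>n/2+4+\ell$.

For $(\dot p,\dot\tau,\dot b)\in\mathcal H$ write $p=p_0+\dot p$ and $\tau=\tau_0+\dot\tau$. Given $h_1,h_2\in H^k(W)$, consider the equation
\begin{equation}\label{eq:ift}
Q(p,\tau)+f\beta_0+fK\dot b+h_1+\tau h_2=0\qquad\text{in }W .
\end{equation}
By Lemma~\ref{lem:prod}, the left side is a smooth map from $\mathcal H\times H^k(W)^2$ to $H^k(W)$. It vanishes at the origin by Lemma~\ref{lem:base}, and its derivative there in the $\mathcal H$ variables is $\mathcal L$. We apply the implicit function theorem on $(\ker\mathcal L)^\perp$, using Lemma~\ref{lem:onto}. For some $r>0$, it gives a solution $(\dot p,\dot\tau,\dot b)$ of \eqref{eq:ift} that depends continuously on
\[
(h_1,h_2)\in\mathcal C=\{\|h_1\|_{H^k(W)}\le2r,\ \|h_2\|_{H^k(W)}\le2r\}
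\]
and satisfies $|\dot p|,|\dot\tau|,|\dot b|\le\frac12$.

By Lemma~\ref{lem:onto}, there is $b_0\in C_c^\infty(O)$ with $\|f(Kb_0-\beta_0)\|_{H^k(W)}\le r$. Put $b=b_0+\dot b$. We have $p\ge p_0/2$ everywhere, and $p_0\ge1$ on $\supp\zeta$. So we can fix $\eps>0$ such that $\eps|p\tau+b|\le p/2$ for all $(h_1,h_2)\in\mathcal C$. For $\delta>0$ and $a_j^0=(\gamma_j^0)^{1/2}$, define
\[
a_j=p\pm\eps(p\tau+b)+\delta(1-\zeta)a_j^0,
\]
with the upper sign for $j=1$ and the lower sign for $j=2$. Then $a_j^2$ is uniformly elliptic, and $a_j=\delta a_j^0$ outside $\supp p_*$.

Let $f+v_j$ be the solution for the conductivity $a_j^2$. By \eqref{eq:DNT}, in $W$,
\[
\Lambda_{a_j^2}f=p(1\pm\eps\tau)\bigl(Tp\pm\eps(T(p\tau)+fKb)+\delta g_j\bigr),
\]
where $g_j=fK((1-\zeta)a_j^0)-K(a_j^0v_j)$. Subtracting, we obtain
\begin{equation}\label{eq:diff}
\frac{\Lambda_{a_1^2}f-\Lambda_{a_2^2}f}{2\eps p}=Q(p,\tau)+fKb+\frac\delta{2\eps}(g_1-g_2)+\frac\delta2\tau(g_1+g_2).
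\end{equation}
Lemma~\ref{lem:dir} gives $|v_j|\le\|f\|_{L^\infty}$. Hence all derivatives of $g_j$ are bounded near $\overline W$, uniformly in $\delta$ and $(h_1,h_2)$. So $g_j$ stays in a fixed compact subset of $H^k(W)$. For fixed $\delta$, the energy estimate shows that $v_j\in L^2$ depends continuously on $a_j\in L^\infty$. Thus $g_j$ depends continuously on $(h_1,h_2)$. For small $\delta$, the map
\[
(h_1,h_2)\longmapsto\Bigl(f(Kb_0-\beta_0)+\frac\delta{2\eps}(g_1-g_2),\ \frac\delta2(g_1+g_2)\Bigr)
\]
therefore sends $\mathcal C$ continuously into a compact subset of $\mathcal C$. By Schauder's theorem it has a fixed point. At the fixed point, \eqref{eq:ift} says that the right side of \eqref{eq:diff} vanishes.

Finally, let $\gamma_j=(a_j/\delta)^2$. This multiplies both measurements by $\delta^{-2}$, so they still agree. We have $\gamma_j=\gamma_j^0$ outside $\supp p_*\Subset\Omega_e$, and $a_1-a_2=2\eps p\tau>0$ on $\Gamma$. The regularity assertion follows from $H^{k+2s-2}\subset C^\ell$.
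\end{proof}

\end{document}
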